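\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\title{Higher-spin holography in flat space beyond four dimensions:\\ the Flato-Fronsdal theorem and $n$-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Ponomarev's flat space Flato-Fronsdal theorem from four dimensions to every dimension $D\ge5$ and to fields of every symmetry type. The singletons are unitary representations of the Maxwell algebra in signature $(2,D-2)$, attached to totally null two-planes. The neutral part of the product of a scalar singleton with its conjugate contains each massless symmetric field once. With spinning singletons one obtains all massless fields of finite spin. Singleton correlators then yield higher-spin invariant $n$-point amplitudes in closed form. The cubic couplings are proportional to $1/\Gamma(s_1+s_2+s_3+D-4)$, as in the flat limit of the type-A theory in AdS, and we prove that the flat space symmetry fixes them up to two constants.
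\end{abstract}

\section{Introduction}

Higher-spin holography in the AdS space \cite{SS,KP} rests on the Flato-Fronsdal theorem \cite{FF}, by which two singletons make up a tower of massless fields. The theorem holds in any dimension \cite{V04,Dolan}. Its flat space version is harder to find, because the usual contraction of the singleton has nilpotent translations, while translations act non-nilpotently on massless particles.

In four dimensions Ponomarev overcame this difficulty. Starting from the symmetry of the chiral higher-spin theory \cite{Metsaev,PS,Ptraces}, he defined flat space singletons on which translations do not commute, $[P,P]\sim L$ \cite{Psing}. He then showed that two singletons with opposite values of $L$ give massless fields of all helicities, and he recovered the two- and three-point amplitudes of the chiral theory \cite{PFF}. That construction is chiral and relies on two-component spinors. Its extensions to other dimensions and to a parity-invariant setting were left open in \cite{PFF}.

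Later work in this approach has stayed in four dimensions. Pan and Ponomarev \cite{PP} constructed a family of unitary representations in split signature that contains the singleton. They also stressed that the theorem of \cite{PFF} concerns the part of the tensor product with vanishing total $L$. Other four-dimensional algebras that act on massless fields were studied in \cite{Padm}. In general dimensions there is a Carrollian higher-spin algebra with its own singleton \cite{CP,BCP}, but the product of two such singletons does not account for propagating fields \cite{BCPR}. Chiral higher-spin fields in six and higher even dimensions were studied by different methods in \cite{Basile}. To our knowledge, no Flato-Fronsdal theorem for propagating massless fields in flat space has been given for $D>4$.

Here we prove such a theorem for all $D\ge5$. The spinor $\lambda$ that labels the singletons of \cite{Psing} determines a totally null two-plane with an area element, and this object exists in any dimension. We attach a singleton to such planes and to any representation of $Spin(D-4)$, and we determine the field content of all products of two singletons. Scalar singletons give the spins $0,1,2,\dots$, each once, and the construction is parity invariant. Spinning singletons give fermions and all mixed-symmetry fields.

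We also compute the $n$-point amplitudes of the symmetric tower. At three points we find the Gamma function that Sleight and Taronna obtained from the free vector model in AdS \cite{ST}. Here it follows from a calculation done entirely in flat space. As in four dimensions, real singletons need two time directions. The result on local operators in the theorem does not depend on the signature, so it applies to the Minkowski space.

Section \ref{sec:2} introduces the representations. The theorem is stated and proved in section \ref{sec:3}, the amplitudes are computed in section \ref{sec:4}, and section \ref{sec:5} discusses what remains open. Appendix \ref{app:a} proves the uniqueness of the cubic couplings. Appendix \ref{app:b} identifies the symmetry as a contraction of the AdS higher-spin algebra.

\section{Maxwell algebra and its representations}
\label{sec:2}

The Maxwell algebra \cite{BCR,Schrader} is spanned by the Lorentz generators $J^{ab}$, a vector $P^a$ and a bivector $L^{ab}$, with
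\begin{equation}
\label{maxwell}
[P^a,P^b]=iL^{ab},\qquad [L^{ab},P^c]=0,\qquad [L^{ab},L^{cd}]=0 .
\end{equation}
Its representations with $L=0$ are representations of the Poincar\'e algebra. We work in $V=\mathbb R^{2,D-2}$ with $D\ge5$ and write $(u\wedge v)^{ab}=u^av^b-v^au^b$.

\subsection{Massless fields}

A massless field of finite spin is specified by a finite-dimensional irreducible representation of the little algebra $so(D-2,\mathbb C)$. We write it as $(s,\tau)$. Here $s$ is the first entry of the highest weight, and the remaining entries $\tau=(\tau_1,\tau_2,\dots)$ define an irreducible representation of
\begin{equation}
M=Spin(D-4).
\end{equation}
The allowed values are $s=|\tau_1|,|\tau_1|+1,\dots$. For $D=5$ we have $M=\mathbb Z_2$, and we set $\tau_1=0$ or $\tau_1=\frac12$ for its two characters.

The wave functions of this field are smooth sections over the cone $p^2=0$, $p\neq0$, with the fibre $(s,\tau)$. Translations act by multiplication by $p$, and the translational part of the little group acts trivially on the fibre. We denote this Wigner representation by $[s,\tau]$, see \cite{BB} for a review.

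The same field can be described by its gauge-invariant local operators. These are the generalised Weyl tensor and those of its derivatives that survive on shell. They form the Weyl module \cite{Skv}
\begin{equation}
\label{weyl}
\mathcal W_{s,\tau}=\bigoplus_{k\ge0}\,(s+k,s,\tau),
\end{equation}
where $(l_1,l_2,\tau)$ is a finite-dimensional irreducible Lorentz representation and $P$ maps each term onto the next one. Since $(l_1+1,l_2,\tau)$ occurs once in $V\otimes(l_1,l_2,\tau)$, this property determines the module up to isomorphism. It is a module of the complexified Poincar\'e algebra, so it is the same in every signature.

\subsection{Null planes}

Let $\mathcal O$ be the set of bivectors
\begin{equation}
\label{orbit}
L=u\wedge v\ne0,\qquad u^2=v^2=u\cdot v=0 .
\end{equation}
These are the real points of the minimal nilpotent orbit of $so(D,\mathbb C)$. Each $L$ determines the totally null plane $\Pi_L$ spanned by $u$ and $v$, and it determines the pair $(u,v)$ up to $SL(2,\mathbb R)$.

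A totally null plane projects isomorphically onto the plane of the unit time vectors $t_1,t_2$. Hence $L$ can be written uniquely as
\begin{equation}
\label{polar}
L=\pm r\hat L,\qquad \hat L=(t_1+\mathbf n_1)\wedge(t_2+\mathbf n_2),\qquad r>0,
\end{equation}
where $\mathbf n_1,\mathbf n_2$ are orthonormal vectors in $\mathbb R^{D-2}$. The sign splits $\mathcal O$ into $\mathcal O^+$ and $\mathcal O^-$. Spatial rotations act transitively on the pairs $(\mathbf n_1,\mathbf n_2)$, and a boost along $\mathbf n_1$ rescales $r$. Thus $\mathcal O^+$ is a single orbit of $G$, the universal cover of $SO_0(2,D-2)$.

Fix $L_0=e_1\wedge e_2\in\mathcal O^+$. Choose mutually orthogonal null vectors $e'_1,e'_2$ with $e_i\cdot e'_j=\delta_{ij}$, and let $V_\perp\simeq\mathbb R^{D-4}$ be the orthogonal complement of these four vectors. The stabiliser of $L_0$ in $SO_0(2,D-2)$ is $(SL(2,\mathbb R)\times SO(D-4))\ltimes U$. The unipotent group $U$ is generated by $e_1\wedge e_2$ and $e_i\wedge V_\perp$, and it fixes $e_1$ and $e_2$. The fundamental group $\mathbb Z\times\mathbb Z_2$ of $SO_0(2,D-2)$ is generated by the full rotation in this $SL(2,\mathbb R)$ and by a full spatial rotation. Therefore the stabiliser in $G$ is
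\begin{equation}
K=\big(\widetilde{SL}(2,\mathbb R)\times M\big)\ltimes U .
\end{equation}

\subsection{Singleton representations}

Let $\hat z=(\hat x,\hat y)$, with $\hat x=x$ and $\hat y=-i\partial_x$ acting on $L^2(\mathbb R)$. For an irreducible representation $\sigma$ of $M$, let $R_\sigma$ be the following representation of $K$ on $L^2(\mathbb R)\otimes\sigma$. The first factor of $K$ acts by the metaplectic representation \cite{Folland}, $M$ acts by $\sigma$, and $U$ acts trivially. The defining property of the metaplectic representation gives
\begin{equation}
\label{meta}
R_\sigma(k)^{-1}\,\hat z\,R_\sigma(k)=k\hat z ,
\end{equation}
where $k$ acts on two-component columns through its image in $SL(2,\mathbb R)$.

The singleton $\mathcal S_\sigma$ is carried by functions $\psi$ on $G$ with values in $L^2(\mathbb R)\otimes\sigma$ that obey
\begin{equation}
\label{equiv}
\psi(gk)=R_\sigma(k)^{-1}\psi(g),\qquad k\in K .
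\end{equation}
A Lorentz transformation $h$ sends $\psi(g)$ to $\psi(h^{-1}g)$. At the point $g$ the other generators act as
\begin{equation}
\label{single}
P^a=u^a\hat x+v^a\hat y,\qquad L=u\wedge v,\qquad u=ge_1,\quad v=ge_2 .
\end{equation}
Relations (\ref{maxwell}) follow from $[\hat x,\hat y]=i$. By (\ref{meta}) we have $P(gk)=R_\sigma(k)^{-1}P(g)R_\sigma(k)$, so these operators preserve (\ref{equiv}). The orbit $\mathcal O^+$ has an invariant measure $d\mu$, given in (\ref{mu}) below, and the representation is unitary for the norm $\int d\mu\,\|\psi\|^2$.

The complex conjugate representation $\bar{\mathcal S}_\sigma$ has
\begin{equation}
\label{conj}
\bar P^a=-u^a\hat x+v^a\hat y,\qquad \bar L=-u\wedge v ,
\end{equation}
so it is supported on $\mathcal O^-$. For trivial $\sigma$ we speak of the scalar singleton $\mathcal S_0$. The reflection of an axis of $V_\perp$ fixes $e_1$ and $e_2$, and the induced automorphism of $G$ preserves $K$ and $R_0$. Hence parity acts on $\mathcal S_0$. In four dimensions there is no such axis, and $\mathcal O^+$ splits into self-dual and anti-self-dual parts. On the first of them $L\sim\lambda\lambda$, and (\ref{single}) becomes the realisation of \cite{Psing}.

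\section{Flat space Flato-Fronsdal theorem in any dimension}
\label{sec:3}

The mechanism can be seen without calculation. Two singletons with opposite values of $L$ have commuting total momenta, as does a dipole in a magnetic field \cite{BS}. The total momentum $p$ lies in $\Pi_L$, so it is null. At fixed $p$ we have $L=p\wedge\varepsilon$, where
\begin{equation}
\label{pol}
\varepsilon^2=0,\qquad \varepsilon\cdot p=0,\qquad \varepsilon\sim\varepsilon+c\,p .
\end{equation}
The label of the constituents has thus become a polarisation vector. Polynomials in a null vector encode symmetric traceless tensors, each rank once \cite{BT}.

We now make this precise. Following \cite{PFF,PP}, we restrict two-singleton wave functions to vanishing total $L$. The resulting \emph{neutral product} $\mathcal S_\sigma\otimes_0\bar{\mathcal S}_{\sigma'}$ is carried by functions $C(g;x_1,x_2)$ with values in $\rho=\sigma\otimes\bar\sigma'$. Regarded as integral kernels of operators, they satisfy
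\begin{equation}
\label{Cequiv}
C(gk)=R_\sigma(k)^{-1}C(g)R_{\sigma'}(k).
\end{equation}

A \emph{master field} is a $\rho$-valued function of $g$ and $\zeta=(\xi,\eta)\in\mathbb R^2$ such that
\begin{equation}
\label{Phiequiv}
\Phi(gk;\zeta)=\rho(k)^{-1}\Phi(g;k\zeta),
\end{equation}
where $\rho(k)$ depends only on the $M$ component of $k$. The Lorentz group acts on $g$ from the left, the generator $L$ acts as zero, and $P$ multiplies by the null vector
\begin{equation}
p=\xi u+\eta v .
\end{equation}
Equivalently, $\Phi$ is a section of a bundle with the fibre $\rho$ over the pairs $(L,p)$ with $L\in\mathcal O^+$ and $p\in\Pi_L$. Here and below the argument $L$ of a master field is the label $u\wedge v$ of the first constituent.

As in \cite{PFF}, the point $p=0$ is removed when we discuss spin. A smooth master field on $p\ne0$ has \emph{finite spin} if, at each $p$, it lies in a fixed finite-dimensional representation of the little group. It is \emph{Lorentz-finite} if its Lorentz transforms span a finite-dimensional space.

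\paragraph{Theorem.} \emph{Let $D\ge5$ and $\sigma\otimes\bar\sigma'=\bigoplus_\tau N_\tau\,\tau$.}
\begin{enumerate}
\item[(i)] \emph{The map}
\begin{equation}
\label{kernel}
C(g;x_1,x_2)=\int d\xi\,d\eta\;e^{\frac i2\eta(x_1+x_2)}\,\delta(x_1-x_2-\xi)\,\Phi(g;\xi,\eta)
\end{equation}
\emph{intertwines the action of the Maxwell algebra on master fields with its action on the neutral product. At each $g$ it is a bijection on Schwartz functions, on square-integrable functions and on tempered distributions.}
\item[(ii)] \emph{The master fields of finite spin form the direct sum}
\begin{equation}
\label{FF}
\big(\mathcal S_\sigma\otimes_0\bar{\mathcal S}_{\sigma'}\big)_{\rm finite\ spin}=\bigoplus_\tau N_\tau\bigoplus_{s=|\tau_1|}^{\infty}[s,\tau].
\end{equation}
\item[(iii)] \emph{The Lorentz-finite master fields form the same sum with $[s,\tau]$ replaced by $\mathcal W_{s,\tau}$. They have finite spin, and they are dense among all smooth master fields on $p\neq0$.}
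\end{enumerate}
Density refers to convergence with all derivatives on compact sets. The next three subsections contain the proof.

\subsection{Intertwining $P$ and $L$}

By (\ref{single}) and (\ref{conj}), the total $L$ vanishes on the neutral product, and the total momentum is
\begin{equation}
\big[u^a(x_1-x_2)-iv^a(\partial_{x_1}+\partial_{x_2})\big]C=[P^a,C].
\end{equation}
The kernel in (\ref{kernel}) is that of the operator $T(\zeta)=e^{i(\eta\hat x-\xi\hat y)}$, so $C=\int d^2\zeta\,\Phi\,T$. Differentiating the kernel gives
\begin{equation}
\label{xT}
\begin{aligned}
\hat xT&=(-i\partial_\eta+\tfrac12\xi)T, &\qquad T\hat x&=(-i\partial_\eta-\tfrac12\xi)T,\\
\hat yT&=(i\partial_\xi+\tfrac12\eta)T, & T\hat y&=(i\partial_\xi-\tfrac12\eta)T .
\end{aligned}
\end{equation}
Hence $[P^a,T]=p^aT$, which is the intertwining property for $P$. The inverse map is
\begin{equation}
\Phi(g;\xi,\eta)=\frac1{2\pi}\int dx\,e^{-i\eta x}\,C\big(g;x+\tfrac\xi2,x-\tfrac\xi2\big).
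\end{equation}
It is a linear change of variables followed by a Fourier transform, so it is bijective on the three spaces listed in (i).

At fixed $L$ the map (\ref{kernel}) is the classical Fourier-Wigner transform \cite{Folland}. With $x_1=a_1$, $x_2=-ia_2$ and a linear change of $\zeta$, it is also the four-dimensional kernel of \cite{PFF}. The dimension enters through the way different values of $L$ are put together.

This calculation also shows that the choice (\ref{orbit}) is forced. In any irreducible unitary representation of the nilpotent group generated by (\ref{maxwell}), $L$ is a numerical bivector. By the Stone-von Neumann theorem, $P={\rm const}+\sum_j(u_j\hat x_j+v_j\hat y_j)$, where $u_j,v_j$ form a basis of the image of $L$. Applying (\ref{kernel}) to each canonical pair, we see that the momenta in the product with the conjugate representation fill this image. They are all massless only if the image is totally null. For $L\ne0$ this is impossible with one time direction, and with two it means $L\in\mathcal O$.

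\subsection{Intertwining Lorentz transformations}

The kernel does not depend on $g$, so (\ref{kernel}) commutes with the left action of $G$. It remains to match the conditions (\ref{Cequiv}) and (\ref{Phiequiv}). The exponent of $T$ is the $SL(2,\mathbb R)$-invariant pairing of $\hat z$ with $\zeta$. By (\ref{meta}), the metaplectic operators therefore satisfy $R_0(k)^{-1}T(\zeta)R_0(k)=T(k^{-1}\zeta)$. It follows that
\begin{equation}
R_\sigma(k)^{-1}C(g)R_{\sigma'}(k)=\int d^2\zeta\;\rho(k)^{-1}\Phi(g;k\zeta)\,T(\zeta).
\end{equation}
The transform is invertible, so (\ref{Cequiv}) is equivalent to (\ref{Phiequiv}). This proves (i).

\subsection{Spin content}

We may treat each irreducible summand $\tau$ of $\rho$ separately. Since $SL(2,\mathbb R)$ is transitive on $\zeta\ne0$, a master field on $p\neq0$ is determined by
\begin{equation}
f(g)=\Phi(g;1,0).
\end{equation}
The kernel of $\widetilde{SL}(2,\mathbb R)\to SL(2,\mathbb R)$ acts trivially in (\ref{Phiequiv}). Thus $f$ is a function on the quotient of $G$ by this kernel, which is $Spin_0(2,D-2)$. The only remaining condition is
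\begin{equation}
\label{fequiv}
f(g\,m\,u')=\tau(m)^{-1}f(g),\qquad m\in M,\quad u'\in U',
\end{equation}
where $U'$ is the unipotent group with the Lie algebra
\begin{equation}
\mathfrak u'={\rm span}\{e_1\wedge e_2,\ e_1\wedge e'_2,\ e_1\wedge V_\perp,\ e_2\wedge V_\perp\}.
\end{equation}
Translations multiply $f(g)$ by $ge_1$.

We use two standard facts. The first is Frobenius reciprocity. If $E$ is a finite-dimensional representation, then the equivariant maps from $E$ to the functions obeying (\ref{fequiv}) are exactly
\begin{equation}
\label{frob}
w\mapsto f_w(g)=\ell(g^{-1}w),\qquad \ell\in{\rm Hom}_M(E/\mathfrak u'E,\tau).
\end{equation}
Indeed, $\ell$ is recovered by evaluation at $g=1$.

The second fact is a consequence of highest-weight theory \cite[ch.~V]{Knapp}. If $E$ is irreducible and $\mathfrak u'$ is the nilradical of a parabolic subalgebra, then $E/\mathfrak u'E$ is the irreducible representation of the Levi factor generated by the lowest-weight vector. In our case the Levi factor consists of $M$ and the two boosts that rescale $e_1$ and $e_2$. For $E=(l_1,l_2,\tau')$ the quotient has the boost weights $(-l_1,-l_2)$ and carries $\tau'$.

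Both facts also apply to $Spin_0(1,D-3)$, which acts on ${\rm span}\{e_2,e_2',V_\perp\}$, with the nilradical $e_2\wedge V_\perp$. For its representation $(s,\tau')$ the quotient has the boost weight $-s$ and carries $\tau'$.\footnote{For even $D$ this fixes our orientation convention for the sign of the last entry of $\tau'$.}

\paragraph{Fields of finite spin.} The little group of $e_1$ is $H=Spin_0(1,D-3)\ltimes\mathbb R^{D-2}$. Its translations are generated by the first three entries of $\mathfrak u'$. The state at the momentum $ge_1$ is the function $h\mapsto f(gh)$ on $H$. This function is invariant under the translations acting from the right. They form a normal subgroup of $H$, so they also act trivially from the left. In particular, no continuous-spin fields occur.

The states at fixed momentum are therefore the functions on $Spin_0(1,D-3)$ that obey (\ref{fequiv}) for $M$ and for the group generated by $e_2\wedge V_\perp$. By the two facts above and Schur's lemma, $(s,\tau')$ occurs among them once if $\tau'=\tau$ and does not occur otherwise. Finite-dimensional representations of this group are completely reducible, so nothing else occurs. Inducing from $H$ to the Lorentz group gives (\ref{FF}), which proves (ii).

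\paragraph{Lorentz-finite fields.} Apply (\ref{frob}) to the whole Lorentz group. The Lorentz-finite functions form the sum of all $(l_1,l_2,\tau)$ with $l_1\ge l_2\ge|\tau_1|$, each taken once. Let $b$ be the boost $e_i\to c_ie_i$. On the summand $(l_1,l_2,\tau)$ we have
\begin{equation}
f(gb)=c_1^{l_1}c_2^{l_2}f(g),
\end{equation}
so the summands are distinguished by these two degrees. The components of $ge_1$ are Lorentz-finite functions of degrees $(1,0)$. Multiplication by them therefore maps $(l_1,l_2,\tau)$ into $(l_1+1,l_2,\tau)$. The map is not zero, so its image spans this irreducible representation. The summands with $l_2=s$ thus form the module (\ref{weyl}).

These fields have finite spin, since $f_w(gh)=\ell(h^{-1}g^{-1}w)$ lies in a fixed finite-dimensional space of functions of $h$. For $\ell\neq0$ the values $f_w(g)$, $w\in E$, span $\tau$ at every $g$. Every smooth master field is hence a finite combination of the $f_w$ with smooth coefficients that depend on $(L,p)$. By the Weierstrass theorem the coefficients can be approximated, with all derivatives on compact sets, by polynomials in $L$ and $p$. Multiplication by a polynomial preserves Lorentz finiteness. This proves (iii) and completes the proof of the theorem.

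\medskip

It is useful to see what these master fields are in terms of singletons. Those with compact support in $p$ have Schwartz kernels $C$, so at each $L$ they are normalisable two-singleton states. The Lorentz-finite ones are polynomial in $\zeta$. Indeed, a matrix element of a finite-dimensional representation of $SL(2,\mathbb R)$ that depends only on the first column of the group element is a polynomial in that column. For example, $\Phi=1$ gives $C=4\pi\delta(x_1+x_2)$, which corresponds to the bulk scalar at the origin. Fields of finite spin are not square-integrable over $\mathcal O^+$, just as states of integer helicity are not square-integrable over the little group in signature $(2,2)$.

\subsection{Products of scalar and spinning singletons}

For two scalar singletons the theorem gives
\begin{equation}
\label{typeA}
\big(\mathcal S_0\otimes_0\bar{\mathcal S}_0\big)_{\rm finite\ spin}=[0]\oplus[1]\oplus[2]\oplus\dots,
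\end{equation}
where we omit the trivial label $\tau$. The spin-$s$ term is
\begin{equation}
\label{fronsdal}
\Phi(p\wedge\varepsilon,p)=\varphi_{a_1\dots a_s}(p)\,\varepsilon^{a_1}\cdots\varepsilon^{a_s}\equiv\varphi\cdot\varepsilon^s .
\end{equation}
By (\ref{pol}), $\varphi$ can be taken transverse and traceless, and it is defined up to $p_{(a_1}\lambda_{a_2\dots a_s)}$. This is an on-shell Fronsdal field. For any vector $w$ with $w\cdot p=1$ we may take $\varepsilon^b=w_aL^{ab}$. So the spin-$s$ master fields are the homogeneous polynomials of degree $s$ in $L$ with coefficients smooth in $p$.

If $\sigma$ is an irreducible spinor and $\sigma'$ is trivial, we obtain fermions of spins $\frac12,\frac32,\dots$, each once. If both are spinors, then $\rho$ is a sum of antisymmetric tensors, and only symmetric fields and hook-type fields $(s,1,\dots,1)$ appear. Finally, any given field $[s,\tau]$ occurs exactly once in $\mathcal S_\tau\otimes_0\bar{\mathcal S}_0$. Every massless field of finite spin is thus a composite of two flat space singletons.

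\subsection{Higher-spin symmetry}

From now on both singletons are scalar. Let $\mathcal A$ be the associative algebra generated by the operators (\ref{single}). It is spanned by symmetrically ordered polynomials $a(P,L)$, and those of degree $s-1$ are the generators of spin $s$. The Lorentz group acts on $\mathcal A$ by automorphisms. Appendix \ref{app:b} shows that $\mathcal A$ has the same Lorentz content as the AdS higher-spin algebra.

The algebra acts on the neutral product by $\delta_aC=[a,C]$. Using (\ref{xT}) and integrating by parts, we find
\begin{equation}
\label{hsaction}
\delta_a\Phi=\big[a(P_+,L)-a(P_-,L)\big]\Phi,\qquad P^a_\pm=\pm\frac12p^a+iL^{ab}\frac{\partial}{\partial p^b}.
\end{equation}
The derivative $L^{ab}\partial/\partial p^b=u^a\partial_\eta-v^a\partial_\xi$ is taken at fixed $L$ and is tangent to $\Pi_L$. It raises the degree in $L$ by one. So the tower (\ref{typeA}) is a representation of the whole commutator algebra of $\mathcal A$.

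In terms of the generators (\ref{conj}) of the second singleton, right multiplication by $a$ is $a(-\bar P,-\bar L)$. A generator of spin $s$ therefore acts as
\begin{equation}
\delta_a=a(P,L)+(-1)^s\,a(\bar P,\bar L).
\end{equation}
The same factor $(-1)^s$ had to be inserted by hand in appendix A of \cite{PFF}, where its origin was left as a question. It arises because the second constituent carries the dual representation of the higher-spin algebra.

\section{Higher-spin amplitudes from singletons}
\label{sec:4}

As in \cite{PFF}, we take the singletons to be free and compute correlators of bilinears by Wick contractions at fixed $L$. They are traces, like the amplitudes constructed in AdS in \cite{CS,DS} and in four-dimensional flat space in \cite{Ptraces}. We then extract from them amplitudes of fields of definite spin.

\subsection{Correlators at fixed $L$}

The invariant pairing of a singleton with its conjugate has the kernel $\delta(x-x')$. A cyclic contraction of $n$ bilinears therefore gives $I_n(L)={\rm tr}(C_1\cdots C_n)$. The operators $T$ satisfy
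\begin{equation}
T(\zeta_1)T(\zeta_2)=e^{-\frac i2\det(\zeta_1,\zeta_2)}\,T(\zeta_1+\zeta_2),\qquad {\rm tr}\,T(\zeta)=2\pi\delta^2(\zeta),
\end{equation}
so that
\begin{equation}
\label{In}
I_n(L)=2\pi\int\prod_{i=1}^nd^2\zeta_i\;\delta^2\Big(\sum_i\zeta_i\Big)\,e^{-\frac i2\sum_{i<k}\det(\zeta_i,\zeta_k)}\prod_{i=1}^n\Phi_i(L,p_i).
\end{equation}
We take $\Phi_i$ of spin $s_i$ with compact support on the cone $p^2=0$, $p\ne0$, and set $S=\sum_is_i$. The kernels $C_i$ are then Schwartz functions, and all traces exist. Cyclicity of the trace shows that $I_n(L)$ is invariant under (\ref{hsaction}) for each $L$.

In the coordinates (\ref{polar}) we write
\begin{equation}
\label{pq}
p_i=q_i^1(t_1+\mathbf n_1)+q_i^2(t_2+\mathbf n_2),\qquad \Omega=\sum_{i<k}\det(q_i,q_k).
\end{equation}
We may take $\zeta_i=q_i/\sqrt r$. Since $\Phi_i$ has degree $s_i$ in $L$, this gives
\begin{equation}
\label{Inr}
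I_n(r\hat L)=2\pi\,r^{S-n+1}\int\prod_id^2q_i\;\delta^2\Big(\sum_iq_i\Big)\,e^{-\frac{i\Omega}{2r}}\prod_i\Phi_i(\hat L,p_i).
\end{equation}
The integration region is bounded, so the expansion in $1/r$ converges.

\subsection{$n$-point amplitudes of higher-spin fields}

To restore Lorentz invariance we need the invariant measure on $\mathcal O^+$. Consider the invariant measure on pairs of null orthogonal vectors,
\begin{equation}
d\Sigma=d^Dp_1\,d^Dp_2\;\delta(p_1^2)\,\delta(p_2^2)\,\delta(2p_1\cdot p_2).
\end{equation}
Use (\ref{pq}) to trade the spatial parts of $p_1,p_2$ for $\mathbf n_1,\mathbf n_2$, and let $\Delta=\det(q_1,q_2)$. The volume element gives a factor $|\Delta|^{D-2}$. The arguments of the delta functions form a symmetric $2\times2$ matrix, which gives $|\Delta|^{-3}$. Thus
\begin{equation}
\label{Sigma}
d\Sigma=|\Delta|^{D-5}\,d^2q_1\,d^2q_2\,d\nu,
\end{equation}
where
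\begin{equation}
d\nu=d^{D-2}\mathbf n_1\,d^{D-2}\mathbf n_2\;\delta(\mathbf n_1^2-1)\,\delta(\mathbf n_2^2-1)\,\delta(2\mathbf n_1\cdot\mathbf n_2)
\end{equation}
is a finite measure on the compact space of orthonormal pairs.

The pairs with $\Delta>0$ form a principal $SL(2,\mathbb R)$ bundle over $\mathcal O^+$, with the projection $p_1\wedge p_2=\Delta\hat L$. The measure $d^2q_1d^2q_2$ equals $\Delta\,d\Delta$ times the Haar measure of the fibre. The Lorentz group preserves both $d\Sigma$ and the Haar measure, so it preserves
\begin{equation}
\label{mu}
d\mu=r^{D-4}\,dr\,d\nu .
\end{equation}

In general $\int d\mu\,I_n$ diverges at large $r$, because fields of finite spin are not normalisable over $\mathcal O^+$. We \emph{define} the amplitude $A_n$ as the coefficient of the logarithmic divergence. This is the prescription that underlies the noncommutative residue \cite{Guillemin,Wodzicki}. The coefficient of $dr/r$ comes from the term of order
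\begin{equation}
j=S+D-n-2
\end{equation}
in the expansion of the exponential in (\ref{Inr}). For $j\ge0$ we obtain
\begin{equation}
\label{An}
A_n=\frac{2\pi}{j!}\Big(-\frac i2\Big)^{j}\int d\nu\int\prod_id^2q_i\;\delta^2\Big(\sum_iq_i\Big)\,\Omega^{\,j}\prod_i\Phi_i(\hat L,p_i),
\end{equation}
and $A_n=0$ for $j<0$.

This is a finite, cyclically symmetric functional, and it has all the required symmetries. To see this, let $I_n^*$ be the homogeneous component of $I_n$ of degree $3-D$ in $L$, so that $A_n=\int d\nu\,I_n^*(\hat L)$. The variation of $I_n$ under $\mathcal A$ vanishes for all $L$, so each of its homogeneous components vanishes. This proves higher-spin invariance, which includes translation invariance. Next, we can write
\begin{equation}
A_n=\int d\mu\;\chi\,I_n^*
\end{equation}
for any compactly supported $\chi$ with $\int_0^\infty\chi(rL)\,dr/r=1$ for all $L$. Lorentz transformations commute with rescalings of $L$. They therefore preserve this condition on $\chi$ and the degree of homogeneity. They also preserve $d\mu$, so $A_n$ is Lorentz invariant.

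For $n\ge3$ and $j\geq0$ the amplitude is not zero. It suffices to concentrate the wave functions near a configuration at which $\Omega$ and all $\Phi_i$ are non-zero. All momenta lie in one null plane, so for $n\ge4$ the amplitude is a distribution supported at vanishing Mandelstam variables, as in \cite{Ptraces}.

For $n=2$ we have $\Omega=0$, so only the term $j=0$ can contribute. The two-point function thus pairs degree $s$ in $L$ with degree $4-D-s$. In four dimensions this is the pairing of opposite helicities. For $D\ge5$ the partner is a non-polynomial master field, and $A_2$ vanishes on two fields of finite spin.

\subsection{Three-point amplitude of higher-spin fields}

For $n=3$ we have $\Omega=\Delta$ and
\begin{equation}
\Delta\hat L=p_1\wedge p_2=p_2\wedge p_3=p_3\wedge p_1 .
\end{equation}
Of the $j=S+D-5$ powers of $\Delta$ in (\ref{An}), $S$ convert $\hat L$ into $p_1\wedge p_2$ in the wave functions. The other $D-5$ produce the measure (\ref{Sigma}), which is the usual phase space $\delta^D(p_1+p_2+p_3)\prod_id^Dp_i\,\delta(p_i^2)$. With (\ref{fronsdal}) we arrive at
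\begin{equation}
\label{A3}
A_3=g_0(S)\int d\Sigma\;({\rm sgn}\,\Delta)^{D-5}\,(\varphi_1\cdot p_2^{s_1})(\varphi_2\cdot p_3^{s_2})(\varphi_3\cdot p_1^{s_3}),
\end{equation}
where
\begin{equation}
\label{g0}
g_0(S)=\frac{2\pi\,(-i/2)^{S+D-5}}{\Gamma(S+D-4)} .
\end{equation}
The sign factor is constant on each of the two components of real non-collinear kinematics. Continued from $\Delta>0$ to complex momenta, (\ref{A3}) is the amplitude of the local cubic vertex with $S$ derivatives. At $D=4$ formula (\ref{g0}) gives Metsaev's factor $1/\Gamma(S)$ \cite{Metsaev}.

We can compare this with the type-A theory in AdS$_D$. Its cubic vertex was found in \cite{ST}. It has the same tensor structure in the ambient space, and for canonically normalised fields its coefficient is
\begin{equation}
\label{ST}
g_{s_1s_2s_3}\propto\frac{2^{S/2}}{\Gamma(S+D-4)}\prod_{i=1}^3\sqrt{\frac{\Gamma(s_i+\frac D2-1)}{s_i!}} ,
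\end{equation}
see eq.~(4.1) there with $d=D-1$. In the flat limit at fixed spins one keeps the term with $S$ derivatives. Expressions (\ref{g0}) and (\ref{ST}) differ only by an overall constant and by a factor for each leg. Hence the two sets of couplings agree up to the normalisation of the fields.

Since $A_2$ vanishes on the tower, it does not fix this normalisation, but there is a natural choice. In the Minkowski space the transverse traceless part of $\varphi$ defines a harmonic $\varphi\cdot\mathbf x^s$ on the unit sphere $S^{D-3}$. Its mean square is
\begin{equation}
\big\langle|\varphi\cdot\mathbf x^s|^2\big\rangle=\frac{s!\,\Gamma(\frac D2-1)}{2^s\,\Gamma(s+\frac D2-1)}\,|\varphi|^2 .
\end{equation}
If this is taken as the norm on the tower, passing to canonically normalised fields supplies exactly the leg factors of (\ref{ST}). The leftover factor $(-i/2)^S$ is a choice of the unit of length and of the phases of the fields.

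\section{Conclusion}
\label{sec:5}

We have shown that the flat space Flato-Fronsdal theorem requires neither chirality nor two-component spinors. Singletons attached to totally null planes exist for all $D\ge5$. Their neutral products have the field content (\ref{FF}), which covers all massless fields of finite spin. Their Lorentz-finite bilinears are exactly the gauge-invariant local operators linear in these fields.

For the symmetric tower we obtained the invariant amplitudes (\ref{An}) for any number of legs. At three points the residue prescription involves no real choice, since by appendix \ref{app:a} the symmetry allows nothing else, apart from separate constants for even and odd total spin. The factor $1/\Gamma(S+D-4)$ of the AdS theory is produced by the exponential in the Weyl product together with the scaling of the measure on null planes.

Some questions remain open. As in four dimensions, the singleton is defined as a representation, and we have no local action for it. We have also not constructed a bulk action that reproduces (\ref{An}) for $n\ge4$. On fields of finite spin the algebra $\mathcal A$ never lowers the spin, and only the vertices with the largest number of derivatives appear. In this respect the tower resembles the positive-helicity half of the chiral theory. The two-point function suggests that a bulk action would also contain master fields of degree $4-D-s$, in the role of the negative helicities.

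\appendix

\section{Fixing the cubic couplings from higher-spin symmetry}
\label{app:a}

Consider a general Poincar\'e-invariant three-point amplitude of the tower (\ref{typeA}) on the component $\Delta>0$,
\begin{equation}
B=\int_{\Delta>0}d\Sigma\;\beta(\Phi_1,\Phi_2,\Phi_3).
\end{equation}
Here $\beta$ is a Lorentz-covariant trilinear form in the values of the wave functions at $p_1$, $p_2$ and $p_3=-p_1-p_2$. No restriction is placed on its tensor structure. We require invariance under (\ref{hsaction}) for compactly supported wave functions whose supports allow only $\Delta>0$. We will show that
\begin{equation}
\label{unique}
\beta=c_\pm\,g_0(S)\prod_i\Phi_i(p_1\wedge p_2,p_i),
\end{equation}
with one constant $c_+$ for even $S$ and one constant $c_-$ for odd $S$.

First take the spin-3 generator $a=L^{ab}P^c$. It acts by multiplication, $\delta\Phi=L^{ab}p^c\Phi$, so the invariance condition holds at each kinematic point. Let $\beta_i^{ab}$ denote $\beta$ with $\Phi_i$ replaced by $L^{ab}\Phi_i$. Then
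\begin{equation}
p_1^c\,(\beta_1^{ab}-\beta_3^{ab})+p_2^c\,(\beta_2^{ab}-\beta_3^{ab})=0 .
\end{equation}
The momenta $p_1$ and $p_2$ are linearly independent, so a factor of $L$ can be moved from any leg to any other. At fixed momenta each $\Phi_i$ is a polynomial in $L$. Hence $\beta$ is a linear functional of the single polynomial $\Phi_1\Phi_2\Phi_3$ on the space of bivectors.

The components of $L\wedge p_1$ vanish on the first leg, and those of $L\wedge p_2$ vanish on the second. The functional therefore annihilates the ideal they generate. They are linear forms whose common zeros are the multiples of $p_1\wedge p_2$, so this ideal consists of all polynomials that vanish on that line. For fields of definite spins it follows that
\begin{equation}
\beta=g(S)\prod_i\Phi_i(p_1\wedge p_2,p_i).
\end{equation}
The coefficient $g(S)$ does not depend on the momenta, because the Lorentz group is transitive on the configurations with $\Delta>0$.

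Next take the spin-4 generator $a=(w\cdot P)^3$ with a constant vector $w$. The operator $Y=iw_aL^{ab}\partial/\partial p^b$ commutes with $w\cdot p$, so (\ref{hsaction}) gives
\begin{equation}
\delta\Phi=\Big[\frac14(w\cdot p)^3+3\,(w\cdot p)\,Y^2\Big]\Phi .
\end{equation}
The first term preserves the spin and the second raises it by two. The invariance condition thus reads
\begin{equation}
\label{rec}
g(S)\,X_0+g(S+2)\,X_2=0,
\end{equation}
where $X_0$ and $X_2$ do not depend on $g$. By momentum conservation,
\begin{equation}
X_0=\frac34\int d\Sigma\,\prod_i(w\cdot p_i)\,\Phi_i(p_1\wedge p_2,p_i).
\end{equation}
For each $S$ we can choose $w$ and the wave functions so that $X_0\neq0$. By section \ref{sec:4}, the couplings $g_0$ solve (\ref{rec}), and none of them vanishes for $D\ge5$. Eliminating $X_2$ gives
\begin{equation}
\frac{g(S+2)}{g_0(S+2)}=\frac{g(S)}{g_0(S)},
\end{equation}
which proves (\ref{unique}).

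\section{The higher-spin algebra as a contraction}
\label{app:b}

The complexified AdS$_D$ higher-spin algebra $\mathfrak{hs}$ \cite{Eastwood,V03} is the quotient of $U(so(D+1))$ by the relations
\begin{equation}
\label{joseph}
J_{[AB}J_{CD]}=0,\qquad \{J_A{}^C,J_{BC}\}={\rm const}\cdot\eta_{AB},
\end{equation}
see section 2 of \cite{Psing} for a review. Its generators form rectangular two-row traceless tensors of $so(D+1)$. Under the Lorentz algebra it therefore contains each two-row representation $(l_1,l_2)$ once.

Split $J_{AB}$ into $J_{ab}$ and $P_a$, normalised so that $[P_a,P_b]=iJ_{ab}$. Filter $\mathfrak{hs}$ by giving $P$ degree one and $J$ degree two. The associated graded algebra ${\rm gr}\,\mathfrak{hs}$ is the limit $\epsilon\to0$ taken with $\epsilon P$ and $L=\epsilon^2J$ held fixed. We claim that
\begin{equation}
\mathcal A\simeq{\rm gr}\,\mathfrak{hs}.
\end{equation}
This contraction differs from that of \cite{CP}, in which $J$ is not rescaled and translations commute.

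In ${\rm gr}\,\mathfrak{hs}$ the commutators become (\ref{maxwell}), and the leading parts of (\ref{joseph}) are
\begin{equation}
\label{ideal}
L^{[ab}L^{cd]}=0,\qquad L^{[ab}P^{c]}=0,\qquad L^{ab}L_{bc}=0,\qquad L^{ab}P_b=0,\qquad P^2=0 .
\end{equation}
The operators (\ref{single}) obey the same relations. Let $\mathcal B$ be the associative algebra defined by (\ref{maxwell}) and (\ref{ideal}). It maps Lorentz-equivariantly onto both ${\rm gr}\,\mathfrak{hs}$ and $\mathcal A$.

The algebra $\mathcal B$ contains only two-row representations, each at most once. Indeed, up to terms with fewer generators, $P$ and $L$ commute. The first two relations in (\ref{ideal}) are then the Pl\"ucker relations for the bivector $(L,P)$ in $D+1$ dimensions, and they leave each two-row diagram of $GL(D)$ once. The last three relations remove all traces.

Both quotients contain every two-row representation. For ${\rm gr}\,\mathfrak{hs}$ this holds because passing to the graded algebra does not change the Lorentz content. For $\mathcal A$, consider the symmetrically ordered element
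\begin{equation}
(e'_1\cdot P)^{l_1-l_2}\,\big(e'_{1a}e'_{2b}L^{ab}\big)^{l_2}.
\end{equation}
It is an extremal weight vector of type $(l_1,l_2)$. At $g=1$ it equals $\hat x^{l_1-l_2}$, so it is not zero. Both maps from $\mathcal B$ are therefore isomorphisms, which proves the claim.

\end{document}
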